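\documentclass[a4paper,10pt]{article}
\usepackage{geometry,amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\adj}{adj}
\newcommand{\cL}{\mathcal L}
\newcommand{\cC}{\mathcal C}
\newcommand{\cK}{\mathcal K}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\sB}{\mathsf B}
\newcommand{\sK}{\mathsf K}
\newcommand{\sW}{\mathsf W}
\newcommand{\ba}{\mathbf a}
\newcommand{\bb}{\mathbf b}
\newcommand{\bc}{\mathbf c}
\newcommand{\bd}{\mathbf d}
\newcommand{\bal}{{\boldsymbol\alpha}}
\newcommand{\uo}{\mathring u}
\newcommand{\zo}{\mathring z}

\title{Shrinking and Non-Shrinking Isomonodromic Deformations of Linear $q$-Difference Systems with Coefficient Matrix $Ax+B$}
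\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Lin, Tang and Xu proved that a generic isomonodromic deformation of a linear $q$-difference system of degree one is a shrinking solution, and computed its monodromy from its leading term. We replace their genericity assumption by a necessary and sufficient condition. To every solution we attach a matrix of theta functions. The solution is shrinking if and only if the leading principal submatrices of this matrix satisfy a winding number condition and a rank condition. For all shrinking solutions, the iterated limits that give the leading term are joint limits, and one formula gives the monodromy. Under the sole assumption that no leading principal minor vanishes identically, we express the solution as a quotient of two convergent series. If one does vanish identically, behavior of power type fails.
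\end{abstract}

\tableofcontents

\section{Introduction}

We consider the isomonodromic deformations of the $n\times n$ system
\begin{equation}\label{Eq:sys}
\frac{Y(qx)-Y(x)}{qx-x}=\Bigl(U+\frac{\Phi}{x}\Bigr)Y(x),\qquad U=\diag(u_1,\dots,u_n),
\end{equation}
in the regime $u_{k+1}/u_k\to\infty$. Lin, Tang and Xu \cite{LTX} described the asymptotics and the monodromy of a generic deformation. We determine exactly which deformations behave in this way, strengthen the asymptotics for them, and study the others. We take $0<|q|<1$. The case $|q|>1$ is equivalent to this one by the duality in \cite[Proposition 2.8]{LTX}.

Let $(\Phi(u),\mathcal W(u))$ be a deformation in the sense of \cite{LTX}, with formal exponents and formal monodromy $\bal=\diag(\alpha_1,\dots,\alpha_n)$. Here $\mathcal W$ conjugates $\Phi$ to a constant matrix. Put
\[
B=U^{\bal}\bigl(I+(q-1)\Phi\bigr)U^{-\bal},\qquad W=U^{\bal}\mathcal W,\qquad Z=\diag(z_1,\dots,z_n)=q^{\bal}U^{-1}.
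\]
In this gauge the $q$-isomonodromy equations \cite[Definition 3.9, Remark 3.10]{LTX} say that $U^{-1}B$ has eigenvalues $z_1,\dots,z_n$, and that for each $k$ there is a matrix $V$ with
\begin{equation}\label{Eq:iso}
(T_kU\,x+T_kB)(UE_kx+V)=(qUE_kx+V)(Ux+B),\qquad T_kW=VW,\qquad V_{\hat k\hat k}=I.
\end{equation}
The shift $T_k$ multiplies $u_k$ by $q$, the matrix $E_k$ is the $k$-th diagonal matrix unit, and $\hat k$ means that the index $k$ is deleted. The spectral condition on $V$ in \cite{LTX} follows by taking determinants. The matrix $M=W^{-1}BW$ is constant. The variable $u$ runs over a lattice, and we write
\[
u_j=q^{-a_j}\uo_j,\qquad z_j=q^{a_j}\zo_j,\qquad \ba=\diag(a_1,\dots,a_n),\qquad m_k=a_{k+1}-a_k,
\]
with $a_j\in\mathbb Z$. Thus $u_{k+1}/u_k\to\infty$ means $m_k\to+\infty$.

A finite multiset in $\mathbb C^*$, or a matrix with this spectrum, is \textbf{nonresonant} if no ratio of two of its elements lies in $q^{\mathbb Z\setminus\{0\}}$. We assume throughout that
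\begin{equation}\label{Eq:stand}
u_i/u_j\notin q^{\mathbb Z},\quad z_i/z_j\notin q^{\mathbb Z}\quad(i\ne j),\qquad M\text{ is nonresonant}.
\end{equation}
These conditions on the parameters are the ones under which \cite{LTX} defines the monodromy data and proves that a deformation is determined by its initial value.

We write $A^{[k]}$ for the upper-left $k\times k$ submatrix of $A$. In a product of square matrices of different sizes, the smaller ones are completed by an identity block.

\begin{defi}\label{Def:shr}
A \textbf{leading term} is a pair $(\sB,\sW)$ of invertible matrices with the following properties. The matrix $\sB$ is nonresonant, and $\sB_k:=\sB^{[k]}$ has determinant $q^{\alpha_1+\dots+\alpha_k}$. For $k<n$, any two eigenvalues of $\sB_k$ satisfy the \textbf{shrinking condition} $|\mu/\mu'|>|q|$.

A solution is \textbf{shrinking} with this leading term if it equals $(B_n,W_n\sW)$, where $(B_k,W_k)$ are solutions of rank $k$, defined for $a_1\ll\dots\ll a_k$, with $W_k^{-1}B_kW_k=\sB_k$ and $W_1=\sB_1^{-a_1}$, such that
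\begin{equation}\label{Eq:shr}
B_{k+1}^{[k]}\to B_k,\qquad R_{k+1}:=\sB_k^{-a_{k+1}}W_k^{-1}W_{k+1}\sB_{k+1}^{a_{k+1}}\to I
\end{equation}
exponentially fast as $a_{k+1}\to+\infty$ with $a_1,\dots,a_k$ fixed.
\end{defi}

This is the definition of \cite[Section 4]{LTX}, restricted to the lattice. The dictionary is in Remark~\ref{Rmk:dict}. By \cite[Lemmas 4.2 and 4.3, Theorem 4.7]{LTX}, each leading term belongs to exactly one shrinking solution. We use the uniqueness in this statement once, at the end of Section~\ref{Sect:proofA}.

\subsection{Background and Motivation}

The main result of \cite{LTX}, Theorem 1.1 there, states that a generic solution is shrinking. It also gives the central connection matrix $C(x)$ in Gelfand--Zeitlin coordinates of the leading term. The exceptional set is not identified, and the limits are taken one variable at a time. The formula requires the spectra of the $\sB_k$ to be simple, and consecutive ones to be disjoint modulo $q^{\mathbb Z}$. Ma \cite{Ma} gives another construction of the deformations, without asymptotics. For the differential equation, Tang and Xu \cite{TX} characterized the shrinking solutions by their monodromy data. Part (1) of Theorem~\ref{Thm:A} plays this role for $q$-difference systems.

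More is known for $q$-Painlev\'e VI. Mano \cite{Mano} found the generic asymptotics and factorized the connection matrix. Ohyama, Ramis and Sauloy \cite{ORS} extended the factorization to the logarithmic and degenerate cases. Roffelsen \cite{Ro} obtained convergent expansions, including truncated ones. Fredholm determinants for $q$-Painlev\'e equations appear in \cite{Ga,DR}, following \cite{GL}. These works treat $2\times2$ systems with one time variable.

Our method combines several known ideas. We pass to a dual system by an integral transform, as in \cite{KK}, and compare the two systems by a $q$-Borel transform, as in \cite{Zh}. We use triangular factorization in the manner of \cite{DZ}, and we encode zeros of matrix functions by null pairs \cite{BGR}. The gluing of simpler problems by a trace class operator follows the pattern of \cite{GL}.

\subsection{Main Results}

Let $(w)_\infty=\prod_{j\ge0}(1-q^jw)$ and $\vartheta(w)=(w)_\infty(q/w)_\infty$. We also apply these functions to matrices.

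In Section~\ref{Sect:dual} we introduce the Mellin transform of \eqref{Eq:sys}. Its connection matrix gives a \textbf{theta matrix}
\begin{equation}\label{Eq:L}
\cL(w)=\bigl(S_{ij}\,\vartheta(\uo_i\zo_j/w)\bigr)_{i,j=1}^n,\qquad \Delta_k=\det\cL^{[k]},
\end{equation}
which is constant along the solution. The constants $S_{ij}$ are obtained from $C(x)$ by solving linear equations (Lemma~\ref{Lem:C}). The value of the solution at $\ba$ is recovered from a Birkhoff factorization of $w^{-\ba}\cL w^{\ba}$. We call $\ba$ \textbf{regular} if this factorization exists, and we regard each solution as defined at all its regular points.

In Section~\ref{Sect:red} we reduce the factorization to a Fredholm system. In Section~\ref{Sect:lead} we solve its diagonal part explicitly. The two theorems below are then proved in Section~\ref{Sect:proofs}.

\begin{thm}\label{Thm:A}
Let $(B,W)$ be any solution of \eqref{Eq:iso}, and let $\cL$ be its theta matrix.
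\begin{enumerate}
\item[\rm(1)] The solution is shrinking if and only if the following two conditions hold.
\begin{enumerate}
\item[\rm(S1)] For each $k<n$ there is a circle $|w|=r_k$ on which $\Delta_k$ has no zero and has winding number zero.
\item[\rm(S2)] Let $\sigma_k$ be the multiset of zeros of $\Delta_k$ in $|q|r_k<|w|<r_k$, and let $\sigma_n=\Spec M$. If $\mu\in\sigma_{k-1}\cap q^l\sigma_k$ with $l>0$, then the first $k-1$ rows of $\cL^{[k]}(\mu)$ are independent. If this holds with $l<0$, then the first $k-1$ columns are independent.
\end{enumerate}
The leading term $(\sB,\sW)$ is then unique, and $\Spec\sB_k=\sigma_k$.

\item[\rm(2)] For every shrinking solution there are $m_*$ and $C$ with the following property. All points with $m_1,\dots,m_{n-1}\ge m_*$ are regular, and at these points
\begin{equation}\label{Eq:prod}
W=\sB_1^{m_1}R_2\,\sB_2^{m_2}R_3\cdots\sB_{n-1}^{m_{n-1}}R_n\,\sB^{-a_n}\sW,\qquad \|R_{k+1}-I\|\le C\epsilon_k,
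\end{equation}
where $\epsilon_k=|q|^{m_k}\|\sB_k^{m_k}\|\,\|\sB_k^{-m_k}\|$ decays exponentially in $m_k$. In particular, the iterated limits that give $\Phi_0$ and $W_0$ in \cite[Theorem 1.1]{LTX} are joint limits, with error $O(\epsilon_1+\dots+\epsilon_{n-1})$.

\item[\rm(3)] For every leading term, with $q^\Lambda=M=\sW^{-1}\sB\sW$ and $K=\sW^{-1}\sK_n$, we have
\begin{equation}\label{Eq:C}
C(x)^{-1}e_j=(q)_\infty\,x^{-\Lambda}\,\frac{\vartheta\bigl((1-q)x\uo_jM^{-1}\bigr)}{\vartheta\bigl((1-q)x\uo_jq^{-\alpha_j}\bigr)}\,(x\uo_j)^{\alpha_j}Ke_j .
\end{equation}
The $k\times k$ matrices $\sK_k$ are given by the following recursion, in which $j<k$:
\begin{subequations}\label{Eq:K}
\begin{align}
\sK_ke_k&=\oint\frac{\det(q\sB_{k-1}/w)_\infty}{\det(q\sB_k/w)_\infty}\,(w-\sB_k)^{-1}e_k\,\frac{dw}{2\pi i},\label{Eq:Ka}\\
\sK_ke_j&=(q)_\infty^2\oint\!\!\oint\frac{\vartheta\bigl(\uo_jw/(\uo_kv)\bigr)}{\vartheta(\uo_j/\uo_k)}\,
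\frac{\adj\bigl((q\sB_k/v)_\infty\bigr)}{\det(q\sB_k/w)_\infty}\,(w-\sB_k)^{-1}\iota\,(v-\sB_{k-1})^{-1}\notag\\
&\hspace{11em}\times\frac{\adj\bigl((q\sB_{k-1}/w)_\infty\bigr)}{\det(q\sB_{k-1}/v)_\infty}\,\sK_{k-1}e_j\,\frac{dw\,dv}{(2\pi i)^2}.\label{Eq:Kb}
\end{align}
\end{subequations}
Here $\iota=\binom I0$ has size $k\times(k-1)$, and $\adj$ is the adjugate. The variables $w$ and $v$ run over small circles around the eigenvalues of $\sB_k$ and of $\sB_{k-1}$, respectively.
\end{enumerate}
\end{thm}

Jordan blocks and resonances between consecutive levels are allowed in all three parts. Condition (S1) can fail along a real hypersurface of initial values (Remark~\ref{Rmk:ex}), so the word ``generic'' cannot simply be deleted from \cite[Theorem 1.1]{LTX}.

The second theorem needs neither (S1) nor (S2). It also covers the limits in which only some of the ratios $u_{k+1}/u_k$ grow.

\begin{thm}\label{Thm:B}
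Let $(B,W)$ be any solution of \eqref{Eq:iso}. Let $\cK\subset\{1,\dots,n\}$ contain $n$, and consider the points with $m_j=0$ for $j\notin\cK$.
\begin{enumerate}
\item[\rm(1)] Suppose that $\Delta_k\not\equiv0$ for all $k\in\cK$. There are $m_*$, a scalar function $\tau$ and a matrix function $\mathsf N$ with the following properties. When $m_k\ge m_*$ for all $k\in\cK\setminus\{n\}$, both functions are sums of absolutely convergent series
\begin{equation}\label{Eq:series}
\sum_{\boldsymbol\rho}p_{\boldsymbol\rho}(\mathbf m)\prod_{k\in\cK\setminus\{n\}}\rho_k^{m_k}.
\end{equation}
The $p_{\boldsymbol\rho}$ are polynomials in the $m_k$. Each $\rho_k$ is a product of integer powers of $q$ and of zeros of $\Delta_k$, and only finitely many values of $\rho_k$ lie outside any disc around $0$. Such a point is regular if and only if $\tau\ne0$, and then
\[
W=\tau^{-1}\mathsf N\,M^{-a_n},\qquad B=WMW^{-1}.
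\]
\item[\rm(2)] Let $\cK=\{k,n\}$, $a_1=0$ and $m=m_k$, and suppose that infinitely many $m>0$ are regular. Let $\|X\|$ be the maximum norm of the canonical solution $X$ of Lemma~\ref{Lem:can} on a fixed small circle $|w|=r$. The circle is chosen to avoid the zeros of every $\Delta_j\not\equiv0$. There are $C,c>0$ such that:
\begin{itemize}
\item if $\Delta_k\not\equiv0$, then $\|X\|\le e^{Cm}$ for infinitely many $m$;
\item if $\Delta_k\equiv0$, then $\|X\|\ge e^{cm^2}$ for all large regular $m$.
\end{itemize}
\end{enumerate}
\end{thm}

Since $q^{m_k}$ is a constant multiple of $u_k/u_{k+1}$, the series \eqref{Eq:series} are series in complex powers and logarithms of these ratios. They include the oscillatory and the truncated solutions.

\subsection{Further Directions}

Two questions remain open here. When $\Delta_k\equiv0$, we prove only the lower bound in Theorem~\ref{Thm:B}(2) and do not find the asymptotics. In Theorem~\ref{Thm:B}(1), we do not rule out that $\tau$ vanishes identically for some non-shrinking solution. Such a solution would have no regular point in the region considered.

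\section{The Dual System}\label{Sect:dual}

This section translates \eqref{Eq:iso} into a factorization problem. We fix notation in Section~\ref{Sect:not}, set up the problem in Section~\ref{Sect:fact}, and compare its data with $C(x)$ in Section~\ref{Sect:C}.

\subsection{Notation}\label{Sect:not}

We use $\vartheta(qw)=\vartheta(1/w)=-\vartheta(w)/w$ and $(q)_\infty\vartheta(w)=\sum_{p\in\mathbb Z}(-1)^pq^{p(p-1)/2}w^p$. For a nonresonant multiset $\sigma$, put $\vartheta_\sigma(w)=\prod_{\mu\in\sigma}\vartheta(\mu/w)$. The points of $q^l\sigma$ are \textbf{inner} if $l\ge0$ and \textbf{outer} if $l<0$. No point is both. We write $F\equiv F'$ at $\sigma$ if $F-F'$ is holomorphic there. We also put $G_A=(I-A/w)^{-1}$.

The matrices of the form \eqref{Eq:L} are exactly the holomorphic solutions on $\mathbb C^*$ of
\begin{equation}\label{Eq:per}
\cL(w/q)=-w\,\mathring U^{-1}\cL(w)\mathring Z^{-1}.
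\end{equation}
If $\Delta_k\not\equiv0$, it has $k$ zeros modulo $q^{\mathbb Z}$. For any nonresonant multiset $\sigma_k$ of representatives,
\begin{equation}\label{Eq:kappa}
\Delta_k=\mathrm{const}\cdot w^{\kappa_k}\vartheta_{\sigma_k},\qquad q^{\kappa_k}\prod_{\mu\in\sigma_k}\mu=q^{\alpha_1+\dots+\alpha_k},\qquad\kappa_k\in\mathbb Z.
\end{equation}
If $\sigma_k$ lies in $|q|r<|w|<r$, then $\kappa_k$ is the winding number of $\Delta_k$ on $|w|=r$.

As $g$ runs over holomorphic rows, the principal parts of $g(\cL^{[k]})^{-1}$ at $\sigma_k$ form a $k$-dimensional space, stable under multiplication by $w$. Hence any basis consists of the rows of $G_{M_k}K_k$, for constant matrices $M_k$ and $K_k$ with $\Spec M_k=\sigma_k$. We call $(M_k,K_k)$ a \textbf{null pair}. A change of basis replaces it by $(h^{-1}M_kh,h^{-1}K_k)$. Define the row $\pi_k(g)\in\mathbb C^k$ by
\[
g(\cL^{[k]})^{-1}\equiv\pi_k(g)\,G_{M_k}K_k\quad\text{at }\sigma_k.
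\]
Then $\pi_k(wg)=\pi_k(g)M_k$.

\subsection{The Factorization Problem}\label{Sect:fact}

\begin{lem}\label{Lem:can}
Let $B$ be nonresonant, and let $P(0)$ be invertible with $U^{-1}BP(0)=P(0)Z$. The equations
\begin{equation}\label{Eq:dual}
UX(w/q)=(I-B/w)X(w)U,\qquad UP(w/q)Z=(B-w)P(w)
\end{equation}
have unique solutions such that $Q=X^{-1}$ is entire in $1/w$ with $Q(\infty)=I$, and $P$ is entire with the given value $P(0)$. Moreover $\cL=w^{\ba}QPw^{-\ba}$ satisfies \eqref{Eq:per}, and $\det\cL=\det P(0)\cdot\vartheta_{\Spec B}$.
\end{lem}

\begin{proof}
The Taylor coefficients must satisfy
\[
Q_p-q^pUQ_pU^{-1}=-q^{p-1}UQ_{p-1}U^{-1}B,\qquad P_pZ-q^pU^{-1}BP_p=-q^pU^{-1}P_{p-1}.
\]
By \eqref{Eq:stand} these recursions have unique solutions, of size $O(C^p|q|^{p^2/2})$. Taking determinants in \eqref{Eq:dual} gives $\det Q=\det(B/w)_\infty$ and $\det P=\det P(0)\det(qw/B)_\infty$. Equation \eqref{Eq:per} follows from \eqref{Eq:dual}.
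\end{proof}

Conversely, fix a theta matrix $\cL$, a nonresonant $\sigma_n$ with $\Delta_n=c\,\vartheta_{\sigma_n}$ and $c\ne0$, and a null pair $(M,K)$ at $\sigma_n$. Put $\cL_\ba=w^{-\ba}\cL w^{\ba}$.

\begin{defi}
Let $\mathcal S(\ba)$ be the space of holomorphic rows $g$ on $\mathbb C^*$ such that $gw^{\ba}$ is holomorphic at $0$, and $g\cL^{-1}w^{\ba}$ is holomorphic at the outer points and at $\infty$. Let $\mathrm{ev}(g)\in\mathbb C^n$ be the value of $g\cL^{-1}w^\ba$ at $\infty$. The point $\ba$ is \textbf{regular} if $\mathrm{ev}$ is surjective.
\end{defi}

\begin{lem}\label{Lem:reg}
At a regular point, $\mathrm{ev}$ is bijective. Let the rows of $Pw^{-\ba}$ be the preimages of the standard basis, and put $X=P\cL_\ba^{-1}$ and $W=\pi_n(Pw^{-\ba})$. Then $W$ is invertible, and \eqref{Eq:dual} holds with $B=WMW^{-1}$.
\end{lem}

\begin{proof}
We have
\[
\det P\Big/\prod_{\mu\in\sigma_n}(qw/\mu)_\infty=c\det X\prod_{\mu\in\sigma_n}(\mu/w)_\infty .
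\]
The left side is holomorphic on $\mathbb C$ away from the outer points. The right side is holomorphic at the outer points and at $\infty$. So both equal $c$. Thus $P$ is invertible away from the outer points, and $X$ is invertible away from the inner points. For $g\in\mathcal S(\ba)$, the row $gw^\ba P^{-1}=g\cL^{-1}w^\ba X^{-1}$ is therefore constant, and so $\mathrm{ev}$ is injective.

By \eqref{Eq:per},
\[
UX(w/q)U^{-1}X(w)^{-1}=-w^{-1}UP(w/q)ZP(w)^{-1}.
\]
Comparing poles in the same way shows that this matrix has the form $I-B/w$, which gives \eqref{Eq:dual}. At $\sigma_n$ we have $Xw^{-\ba}\equiv WG_MK$, while $(I-B/w)X$ is holomorphic. Hence $BW=WM$. Since $P$ is invertible at $\sigma_n$, the rows of $W$ generate $\mathbb C^n$ under the action of $M$. Their span is $M$-invariant, so $W$ is invertible.
\end{proof}

\begin{pro}\label{Pro:iso}
The pairs $(B,W)$ of Lemma~\ref{Lem:reg} satisfy \eqref{Eq:iso} between neighboring regular points. Every solution of \eqref{Eq:iso} on a connected subset of the lattice arises in this way. The data $(\cL,M,K)$ are unique up to scaling the columns of $\cL$.
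\end{pro}

\begin{proof}
Write $E=E_k$, and let a prime denote the effect of $T_k$. For a matrix $V$, put $R=E(w-B)+V$ and $\tilde R=(w-B')E+V$. Comparing coefficients shows that the first equation of \eqref{Eq:iso} is equivalent to
\begin{equation}\label{Eq:R}
(w-B')R=\tilde R\,(w-B),\qquad \tilde R(w)=U'R(w/q)U^{-1}.
\end{equation}

Suppose that both points are regular. The matrix $X'w^EX^{-1}=P'w^EP^{-1}$ is entire. Its expansion at $\infty$ shows that it has the form $R$ with $V_{\hat k\hat k}=I$. By \eqref{Eq:dual}, $(w-B')R=U'R(w/q)U^{-1}(w-B)$, and the coefficient of $w$ in this identity gives \eqref{Eq:R}. Finally $X'w^{-\ba'}=RXw^{-\ba}\equiv VWG_MK$ at $\sigma_n$, so $W'=VW$.

Conversely, take a solution. At one point, define $\cL$ by Lemma~\ref{Lem:can}, and choose the null pair so that $W=\pi_n(Pw^{-\ba})$. The only freedom is to scale the columns of $P(0)$. It remains to see that a step of \eqref{Eq:iso} preserves these data.

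By \eqref{Eq:R}, the matrices $X'=RXw^{-E}$ and $P'=RPw^{-E}$ solve \eqref{Eq:dual} for $(U',B')$. The limit $X'(\infty)$ exists and has unit diagonal. It commutes with $U'$, so it is $I$. The residue of $P'$ at $0$ satisfies $qU'P'_{-1}Z'=B'P'_{-1}$, so it vanishes by \eqref{Eq:stand}. Since $P'=X'\cL_{\ba'}$, the new point is regular for the same $\cL$. The first part shows that the null pair is also the same.
\end{proof}

\subsection{The Central Connection Matrix}\label{Sect:C}

\begin{lem}\label{Lem:C}
Formula \eqref{Eq:C} holds for every solution, where $(M,K)$ is its null pair and $M=q^\Lambda$. The $j$-th column of $S$ spans the kernel of the matrix with columns $\vartheta(\uo_i\zo_jM^{-1})Ke_i$, $i=1,\dots,n$.
\end{lem}

\begin{proof}
Put $\xi=(1-q)x$. By \cite[Proposition 2.2, Lemma 2.4]{LTX}, $C(x)$ is defined by $Y^{[0]}\mathcal W=Y^{[\infty]}C$, where
\[
Y^{[0]}\mathcal W=U^{-\bal}H(\xi)Wx^\Lambda,\qquad Y^{[\infty]}e_j=U^{-\bal}\Psi_j(\xi)\frac{(u_jx)^{\alpha_j}}{\vartheta(q^{-\alpha_j}u_j\xi)} .
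\]
Here $H=\sum_{l\ge0}H_l\xi^l$ and $\Psi_j=\sum_{p\ge0}\eta_p\xi^{-p}$ are the convergent series with $H_0=I$, $\eta_0=e_j$ and
\[
H(q\xi)B=(B-U\xi)H(\xi),\qquad -u_j\xi\,\Psi_j(q\xi)=(B-U\xi)\Psi_j(\xi).
\]
Write $Xe_j=\sum_py_pw^{-p}$ and $c_p=(-u_j)^{-p}q^{p(p+1)/2}$. The recursions
\[
(U-q^{-p}u_j)\eta_p=B\eta_{p-1},\qquad (U-q^{-p}u_j)y_p=-q^{-p}u_jBy_{p-1}
\]
show that $\eta_p=c_py_p$.

The vector $F=H^{-1}\Psi_j$ satisfies $-u_j\xi F(q\xi)=BF(\xi)$. Hence
\[
F=\sum_{p\in\mathbb Z}c_pB^p\xi^{-p}F_0=(q)_\infty\vartheta(u_j\xi B^{-1})F_0
\]
for a constant vector $F_0$. Compare coefficients in $\Psi_j=HF$, using $c_{p+l}=c_pc_lq^{pl}$. This gives $Xe_j=\sum_{l\ge0}c_lH_lB^lG_{q^lB}F_0$, so $Xe_j\equiv G_BF_0$ at $\sigma_n$. Therefore $F_0=WM^{a_j}Ke_j$. We obtain \eqref{Eq:C} with $u_j$ and $M^{a_j}K$ in place of $\uo_j$ and $K$. This expression does not depend on $a_j$, because $\vartheta(qw)=-\vartheta(w)/w$.

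For the last claim, let $\bb=(s_i\vartheta(\uo_i\zo_j/w))_i$ be a column. The vector $(s_i)$ lies in the stated kernel if and only if $G_MK\bb$ is holomorphic at $\sigma_n$. This holds if and only if $\cL^{-1}\bb$ is holomorphic on $\mathbb C^*$. The $i$-th entry of $\cL^{-1}\bb$ is multiplied by $\zo_j/\zo_i$ under $w\mapsto qw$. By \eqref{Eq:stand}, the vector is holomorphic only if it is a constant multiple of $e_j$.
\end{proof}

\section{Reduction to a Fredholm System}\label{Sect:red}

In this section $\cK$ is as in Theorem~\ref{Thm:B}(1), and $m_j=0$ for $j\notin\cK$. For $k\in\cK$, let $k'$ be the preceding element of $\cK\cup\{0\}$, and let $k^+$ be the following one. We attach a problem independent of $\ba$ to each block $k'<j\le k$ in Section~\ref{Sect:block}. We couple these problems in Section~\ref{Sect:couple}.

Fix nonresonant multisets $\sigma_k$ and null pairs $(M_k,K_k)$ for $k\in\cK$, with the given ones for $k=n$. Choose $r$ so that no $\Delta_k$ vanishes on the circles $\cC_l=\{|w|=r|q|^l\}$, $l\in\mathbb Z$. For a holomorphic row $g$ of length $k$, put $h=g(\cL^{[k]})^{-1}$ and define the \textbf{traces}
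\[
\pi_k^l(g)=\pi_k\bigl(g(q^lw)\mathring Z^{-l}\bigr)\quad(l\ge0),\qquad
\pi_k^l(g)=\pi_k\bigl(h(q^lw)\mathring U^{l}\cL^{[k]}(w)\bigr)\quad(l<0).
\]
Here $\mathring U$ and $\mathring Z$ are truncated to size $k$. By \eqref{Eq:per}, $\pi_k^l(g)=0$ if and only if $h$ is holomorphic at $q^l\sigma_k$. Moreover
\begin{equation}\label{Eq:wm}
\pi_k^l(w^mg)=\pi_k^l(g)\,q^{lm}M_k^m.
\end{equation}

\subsection{A Single Block}\label{Sect:block}

Write
\[
\cL^{[k]}=\begin{pmatrix}\cL'&\bb\\ \bc&\bd\end{pmatrix},\qquad \cL'=\cL^{[k']},\qquad \gamma=\bc\cL'^{-1},\qquad D=\bd-\gamma\bb .
\]
Let $\cN_k$ be the sheaf on $\mathbb C^*$ of holomorphic rows of length $k$, modulo the first $k'$ rows of $\cL^{[k]}$. For a section $\nu$ with local representative $g=(g',g'')$, put
\begin{equation}\label{Eq:phi}
\phi=g''-g'\cL'^{-1}\bb,\qquad\psi=\phi D^{-1},\qquad\text{so that}\quad g(\cL^{[k]})^{-1}=(g'\cL'^{-1}-\psi\gamma,\ \psi).
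\end{equation}
The meromorphic rows $\phi$ and $\psi$ depend only on $\nu$. So do the traces $\pi_{k'}^l\nu=\pi^l_{k'}(g')$ and $\pi^l_k\nu=\pi^l_k(g)$.

For $\omega>1$, let $\ell^2_\omega$ be the space of sequences with $\sum\omega^{2|l|}\|y_l\|^2<\infty$. Let $\Gamma_k$ be the space of global sections $\nu$ such that:
\begin{itemize}
\item $\phi$ is bounded on $\bigcup_{l\ge0}\cC_l$, and $\psi$ is bounded on $\bigcup_{l\le0}\cC_l$;
\item the sequences $(\pi_{k'}^l\nu)_{l\ge0}$ and $(\pi_k^l\nu)_{l<0}$ lie in $\ell^2_\omega$.
\end{itemize}

\begin{lem}\label{Lem:Fred}
There is $\omega_0>1$ such that the following holds for $\omega=2\omega_0$. For $\nu\in\Gamma_k$, the row $\psi$ has a limit $\psi(\infty)$ on $\cC_l$ as $l\to-\infty$. The space $\Gamma_k$ has a Hilbert norm for which
\[
J_k\nu=\bigl(\psi(\infty),\ (\pi_{k'}^l\nu)_{l\ge0},\ (\pi_k^l\nu)_{l<0}\bigr)\in\mathbb C^{k-k'}\oplus\ell^2_\omega\oplus\ell^2_\omega
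\]
is a Fredholm operator of index $\kappa_k-\kappa_{k'}$, where $\kappa_0=0$. Moreover $\phi=O(\|\nu\|)$ on $\bigcup_{l\ge0}\cC_l$, and all the traces $\pi^l_{k'}\nu$ and $\pi_k^l\nu$ are $O(\omega_0^{|l|}\|\nu\|)$.
\end{lem}

\begin{proof}
By \eqref{Eq:per}, $\cL(q^lw)$ is a scalar multiple of $\mathring U^l\cL(w)\mathring Z^l$. So each local construction below is one fixed linear map, composed with $w\mapsto q^lw$ and with a bounded number of the matrices $\mathring U^{\pm l}$, $\mathring Z^{\pm l}$. We choose $\omega_0$ so that all these compositions have norm $O(\omega_0^{|l|})$.

Suppose first that $\sigma_{k'}$ and $\sigma_k$ lie between $\cC_0$ and $\cC_1$. Inside $\cC_0$, a section is the same as the following data: arbitrary traces $y_l=\pi^l_{k'}\nu$ for $l\ge0$, and a meromorphic $\phi$ with the principal parts prescribed by
\[
\phi(q^lw)\equiv-y_l\,G_{M_{k'}}K_{k'}\,\bb(w)\,\mathring Z''^{\,l}\quad\text{at }\sigma_{k'}.
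\]
Here $\mathring Z''$ is the last diagonal block. Outside $\cC_0$, a section is the same as arbitrary traces $y_l=\pi^l_k\nu$ for $l<0$, and a meromorphic $\psi$. The principal part of $\psi(q^lw)$ at $\sigma_k$ must be the last block of that of $y_lG_{M_k}K_k\mathring U^{-l}$. The two halves glue if and only if $\phi=\psi D$ on $\cC_0$.

Normalize each principal part to vanish at $\infty$. It is then $O(\omega_0^{|l|}\|y_l\|)$ on all the circles, so the sums of the principal parts converge for $y\in\ell^2_\omega$. After subtracting these sums, $\phi$ becomes a row $\phi_0$ holomorphic inside $\cC_0$, including at $0$. Likewise $\psi$ becomes a row $\psi_0$ holomorphic outside $\cC_0$, including at $\infty$. By dominated convergence, $\psi(\infty)=\psi_0(\infty)$.

The gluing condition now prescribes $\phi_0-\psi_0D$ on $\cC_0$. This is a classical Riemann--Hilbert problem with an invertible analytic jump, which is solved by Birkhoff factorization of $D$ and Cauchy integrals \cite{CG}. For prescribed $\psi_0(\infty)$, it is solvable under finitely many continuous linear conditions. The solution is unique up to a finite-dimensional space, and modulo this space it is bounded in terms of the data. The index is the winding number $\kappa_k-\kappa_{k'}$ of $\det D=\Delta_k/\Delta_{k'}$. We give $\Gamma_k$ the norm of $J_k\nu$, combined with a norm on the finite-dimensional space.

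For $l\ge0$, lift $y_l$ linearly to a row $g'$ on the annulus between $\cC_l$ and $\cC_{l+1}$. Then $(g',\phi+g'\cL'^{-1}\bb)$ represents $\nu$ there, and its boundary values bound $\pi^l_k\nu$. For $l<0$, formula \eqref{Eq:phi} bounds $\pi^l_{k'}\nu$ in terms of $y_l$ and $\psi$ in the same way.

Finally, replace a point $\mu$ of $\sigma_k$ of multiplicity $e$ by $q\mu$. Up to a bounded reindexing, this adds $e$ coordinates to $J_k$. By \eqref{Eq:kappa} it also lowers $\kappa_k$ by $e$. The same change in $\sigma_{k'}$ removes $e$ coordinates and lowers $\kappa_{k'}$ by $e$. The space $\Gamma_k$ is unchanged, so the lemma holds for all choices of representatives.
\end{proof}

\subsection{Coupling the Blocks}\label{Sect:couple}

Put $t_k=q^{m_k}$ and $A_k=M_k^{m_k}$. Define an operator $\cM$ on $\bigoplus_{k\in\cK}\Gamma_k$ by the following components. The first ones are $(\psi_k(\infty))_{k\in\cK}\in\mathbb C^n$ and $(\pi_n^l\nu_n)_{l<0}$. The others are, for $k<n$,
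\begin{equation}\label{Eq:match}
\pi^l_k\nu_{k^+}-\pi^l_k\nu_k\,t_k^lA_k\quad(l\ge0),\qquad
\pi^l_k\nu_k-\pi^l_k\nu_{k^+}\,t_k^{|l|}A_k^{-1}\quad(l<0).
\end{equation}
Choose $m_*$ with $\omega\omega_0|q|^{m_*}\le\frac12$, and suppose that $m_k\ge m_*$ for all $k\in\cK\setminus\{n\}$. By Lemma~\ref{Lem:Fred}, $\cM$ is a trace class perturbation of $J=\bigoplus J_k$. Its index is therefore $\kappa_n=0$.

\begin{pro}\label{Pro:M}
The map $g\mapsto(\nu_k)$, where $\nu_k$ is the class of $w^{a_k}(g_1,\dots,g_k)$, identifies $\mathcal S(\ba)$ with the set of $\nu$ such that $\cM\nu=(\xi,0)$ for some $\xi\in\mathbb C^n$. Here $\xi=\mathrm{ev}(g)$. Consequently $\ba$ is regular if and only if $\cM$ is invertible. In that case $\pi_n^0\nu_n=\xi\,WM^{a_n}$.
\end{pro}

\begin{proof}
Write $g^{[k]}=(g_1,\dots,g_k)$. By \eqref{Eq:wm}, the sections coming from a holomorphic $g$ annihilate \eqref{Eq:match}. Conversely, suppose that \eqref{Eq:match} vanishes and that $g^{[k']}$ has been constructed. Then $\nu_k$ has a unique representative whose first $k'$ entries are $w^{a_k}g^{[k']}$, and this defines $g^{[k]}$. The conditions $\pi^l_n\nu_n=0$ for $l<0$ say that $f=g\cL^{-1}$ is holomorphic at the outer points.

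It remains to compare the growth conditions. Let $g''$ be the block of $g$ with indices $k'<j\le k$, and let $f^{>k}=(f_{k+1},\dots,f_n)$. Then
\begin{equation}\label{Eq:growth}
\phi_k=w^{a_k}\bigl(g''-g^{[k']}\cL'^{-1}\bb\bigr),\qquad
g^{[k]}(\cL^{[k]})^{-1}=f^{[k]}+f^{>k}\,\cL_{>k,\le k}(\cL^{[k]})^{-1}.
\end{equation}
The row $\psi_k$ is $w^{a_k}$ times the last block of the second expression. The matrices $\cL'^{-1}\bb$ and $\cL_{>k,\le k}(\cL^{[k]})^{-1}$ are $O(\omega_0^{|l|})$ on $\cC_l$, and $\omega_0|q|^{m_*}<1$.

By ascending induction on $k$, all $\phi_k$ are bounded on the small circles if and only if $gw^\ba$ is holomorphic at $0$. By descending induction, all $\psi_k$ are bounded on the large circles if and only if $fw^\ba$ is holomorphic at $\infty$. In that case $(\psi_k(\infty))_k=\mathrm{ev}(g)$.

Let $g\in\mathcal S(\ba)$. Since $w^{a_k}g^{[k]}$ is bounded near $0$, we have $\pi^l_k\nu_k=O(\omega_0^l)$ as $l\to+\infty$. Since $w^{a_{k+1}}f^{>k}$ is bounded near $\infty$, the second formula in \eqref{Eq:growth} gives $\pi^l_k\nu_{k^+}=O(\omega_0^{|l|})$ as $l\to-\infty$. The vanishing of \eqref{Eq:match} then puts the required traces in $\ell^2_\omega$. This proves the first assertion.

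If $\cM$ is invertible, then $\mathrm{ev}$ is surjective. If $\ba$ is regular, then $\mathrm{ev}$ is injective by Lemma~\ref{Lem:reg}. So $\cM$ is injective, and it is invertible because its index is zero. The last formula follows from $W=\pi_n(Pw^{-\ba})$.
\end{proof}

\section{Leading Terms and Their Monodromy}\label{Sect:lead}

We now take $\cK=\{1,\dots,n\}$ and add one row and one column at a time. Section~\ref{Sect:bij} gives the correspondence between leading terms and theta matrices. Section~\ref{Sect:model} inverts $J_k$.

Fix $k$. We drop the index $k$ and mark level $k-1$ by a prime. Suppose that we are given a theta matrix $\cL'$ of size $k-1$ with $\Delta'=\vartheta_{\sigma'}$, where $\sigma'$ is nonresonant, and a null pair $(\sB',\sK')$. Put $G'=G_{\sB'}$. For $k=1$ these data are empty. For a nonresonant multiset $\sigma$ of size $k$, put
\[
D^-=\frac{\prod_\sigma(q\mu/w)_\infty}{\prod_{\sigma'}(q\mu/w)_\infty},\qquad
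\chi=\frac{\prod_\sigma(1-\mu/w)}{\prod_{\sigma'}(1-\mu/w)},\qquad
D^+=\frac{\prod_\sigma(qw/\mu)_\infty}{\prod_{\sigma'}(qw/\mu)_\infty}.
\]
Then $\vartheta_\sigma/\vartheta_{\sigma'}=D^-\chi D^+$, and $D^\pm$ are holomorphic at $\sigma'$.

\subsection{The Correspondence}\label{Sect:bij}

For a holomorphic column $\bb$ and row $\bc$, define constant vectors $\hat b$ and $\hat c$ by
\[
G'\sK'\bb\equiv G'\hat b,\qquad\bc\cL'^{-1}\equiv\hat c\,G'\sK'\qquad\text{at }\sigma'.
\]
These maps identify the two cokernels of $\cL'$ at $\sigma'$ with $\mathbb C^{k-1}$, with $w$ acting as $\sB'$. So the row condition of (S2) at $\mu$ says that $\hat b$ is cyclic for $\sB'$ on the generalized eigenspace of $\mu$. The column condition says the same about $\hat c$.

Restrict $\bb$ and $\bc$ to the columns and rows that can border $\cL'$ in a theta matrix. Both spaces have dimension $k-1$. If $\hat c=0$, then $\bc\cL'^{-1}$ is holomorphic on $\mathbb C^*$. Its entries have multipliers $\uo_k/\uo_j\notin q^{\mathbb Z}$, so it vanishes. The same argument applies to $\bb$. Hence $\bb\mapsto\hat b$ and $\bc\mapsto\hat c$ are bijections.

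\begin{pro}\label{Pro:bij}
Consider nonresonant matrices $\sB=\left(\begin{smallmatrix}\sB'&b\\c&d\end{smallmatrix}\right)$ with $\det\sB=q^{\alpha_k}\det\sB'$, and put $\sigma=\Spec\sB$. The formulas
\begin{equation}\label{Eq:bc}
\hat b=-\sB'^{-1}D^+(\sB')\,b,\qquad\hat c=-c\,D^-(\sB')\sB'^{-1},\qquad\bd=D^-\chi D^++\bc\cL'^{-1}\bb
\end{equation}
define a bijection from these matrices onto the pairs $(\cL,\sigma)$ with the following properties: $\cL$ is a theta matrix extending $\cL'$, the multiset $\sigma$ is nonresonant, $\det\cL=\vartheta_\sigma$, and {\rm(S2)} holds for $\sigma'$ and $\sigma$.
\end{pro}

\begin{proof}
By the Schur complement formula, $\sB$ has spectrum $\sigma$ if and only if $\chi=1-d/w-cG'b/w^2$. For given $b$, $c$ and $\sigma$, such a $d$ exists, and is unique, if and only if
\begin{equation}\label{Eq:pp1}
\chi+cG'b/w^2\equiv0\quad\text{at }\sigma'.
\end{equation}
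The function $\bd$ in \eqref{Eq:bc} has the multiplier required by \eqref{Eq:per}. It is holomorphic if and only if
\begin{equation}\label{Eq:pp2}
D^-D^+\chi+\hat c\,G'\hat b\equiv0\quad\text{at }\sigma'.
\end{equation}
The first two formulas of \eqref{Eq:bc} give $\hat cG'\hat b\equiv D^-D^+cG'b/w^2$. Under these formulas, \eqref{Eq:pp2} is therefore \eqref{Eq:pp1} multiplied by $D^-D^+$.

Let $\sB$ be given. Then \eqref{Eq:pp1} holds, so $\cL$ is a theta matrix, and $\det\cL=\vartheta_\sigma$. Suppose that $\mu\in\sigma'\cap q^l\sigma$ with $l>0$. Then $D^-(\mu)=0$. Since $\sigma$ is nonresonant, $D^+(\mu)\ne0$ and $\mu\notin\sigma$. So the order of the pole of $\chi$ at $\mu$ is the full multiplicity of $\mu$ in $\sigma'$. By \eqref{Eq:pp1}, $b$ is cyclic at $\mu$, and hence so is $\hat b$. The case $l<0$ is symmetric. This proves (S2).

Conversely, let $(\cL,\sigma)$ be given, so that \eqref{Eq:pp2} holds. We solve for $b$ and $c$ on the generalized eigenspace of each $\mu\in\sigma'$. Let $e$ be its dimension.

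If $D^-(\mu)D^+(\mu)\ne0$, then \eqref{Eq:bc} determines $b$ and $c$, and \eqref{Eq:pp1} follows from \eqref{Eq:pp2}.

If $D^-(\mu)=0$, then $D^+(\mu)\ne0$, so \eqref{Eq:bc} determines $b$. This vector is cyclic by (S2). Hence $c\mapsto cG'b/w^2$ is a bijection onto the principal parts of order at most $e$, and \eqref{Eq:pp1} determines $c$. Both $\hat c$ and $-cD^-(\sB')\sB'^{-1}$ then satisfy \eqref{Eq:pp2}. They are equal because $\hat b$ is cyclic.

The case $D^+(\mu)=0$ is symmetric. The condition on $\det\sB$ follows from \eqref{Eq:kappa}.
\end{proof}

\subsection{The Model Sections}\label{Sect:model}

Let $\sB$ and $(\cL,\sigma)$ correspond as in Proposition~\ref{Pro:bij}, and put $G=G_\sB$. We say \emph{inner$'$} and \emph{outer$'$} for the inner and outer points of $\sigma'$. Condition (S2) has two local consequences.
\begin{enumerate}
\item[(a)] At a point that is outer$'$ and inner, $(\cL',\bb)$ has full rank. So it can be completed by a constant row $e$ to a locally invertible matrix. Then $\cN$ is free with generator $e$, and $\phi(e)$ is a unit times $1/\Delta'$. Thus $\nu\mapsto\Delta'\phi$ identifies $\cN$ with the sheaf of holomorphic functions.
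\item[(b)] At a point that is inner$'$ and outer, $\bc$ generates the row cokernel of $\cL'$. So if $\psi$ and $\psi\gamma$ are holomorphic, then $\psi$ is divisible by $\Delta'$.
\end{enumerate}

\begin{lem}\label{Lem:inj}
The operator $J_k$ is invertible. Moreover, if $\nu\in\Gamma_k$ satisfies $\pi^l_{k-1}\nu=0$ for $l\ge1$ and $\pi_k^l\nu=0$ for $l\le0$, then $\nu=0$.
\end{lem}

\begin{proof}
The index of $J_k$ is zero, so it suffices to prove injectivity. Let $J_k\nu=0$. At a point that is not outer$'$, $\phi$ is holomorphic and $\nu=(0,\phi)$. At a point that is not inner, $\psi$ is holomorphic and $\nu=\psi\cdot(\bc,\bd)$. Put
\[
F=\phi/D^+=\psi\chi D^- .
\]
The function $\Delta'\phi$ is always holomorphic, so the first expression is holomorphic at every point that is not outer. At an outer point the second expression is holomorphic; if the point is also inner$'$, this uses (b). Moreover $F$ is bounded on the circles $\cC_l$, and it tends to $\psi(\infty)=0$ on the large ones. Hence $F=0$, so $\phi=\psi=0$. It follows that $\nu=0$; at the points that are outer$'$ and inner, this uses (a).

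For the second assertion, repeat the argument with $q\sigma'$ and $q\sigma$, which also satisfy (S2). Now take $F=\phi/(\chi D^+)=\psi D^-$. This function is again constant. It vanishes at $0$, because $\chi$ has a pole there.
\end{proof}

\begin{pro}\label{Pro:model}
There is a column $\nu^\circ$ of $k$ elements of $\Gamma_k$ with
\[
\psi(\infty)=e_k,\qquad\pi^0_{k-1}\nu^\circ=\iota,\qquad\pi^l_{k-1}\nu^\circ=0\ \ (l\ge1),\qquad\pi^l_k\nu^\circ=0\ \ (l<0).
\]
There is a null pair $(\sB,\sK)$ of $\cL$ for which $\pi_k^0\nu^\circ=I$. If $\sK'$ was constructed in the same way, then $\sK$ is given by \eqref{Eq:K}.
\end{pro}

\begin{proof}
Put
\[
\psi=\frac{Ge_k}{D^-},\qquad\phi=D\psi=D^+\binom{G'b/w}{1},
\]
where we used $D=D^-\chi D^+$. We define sections with these values of $\phi$ and $\psi$ locally.

Away from the outer$'$ points, take the representative
\[
g=\bigl(\iota G'\sK'\cL',\ \phi+\iota G'\sK'\bb\bigr).
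\]
It is holomorphic at $\sigma'$ by the formula for $\hat b$. At an outer$'$ point that is not inner, $\psi$ is holomorphic, and we take $\psi\cdot(\bc,\bd)$. At a point that is outer$'$ and inner, $\Delta'\phi$ is holomorphic, and we use (a). These local sections agree wherever $\Delta'\ne0$, because $\phi$ determines a section there. They define $\nu^\circ$. The values of $\psi(\infty)$ and of the traces $\pi^l_{k-1}\nu^\circ$ for $l\ge0$ are as stated.

Away from the outer$'$ points, \eqref{Eq:phi} gives
\begin{equation}\label{Eq:GX}
g\cL^{-1}=G\,\mathsf X,\qquad
\mathsf X=\begin{pmatrix}\sK'&0\\-cG'\sK'/w-\gamma/D^-&1/D^-\end{pmatrix}.
\end{equation}
The matrix $\mathsf X$ is holomorphic at each such point that is not in $q^l\sigma$ with $l\ge1$. Indeed, at $\sigma'$ the two principal parts cancel by the formula for $\hat c$. At the other inner$'$ points, $1/D^-$ is divisible by $\Delta'$. Together with the choice made at the outer$'$ points, this gives $\pi^l_k\nu^\circ=0$ for $l<0$.

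We also get $\pi^0_k\bigl((I-\sB/w)\nu^\circ\bigr)=0$. At a point of $\sigma$ that is not outer$'$, this follows from \eqref{Eq:GX}. At an outer$'$ point of $\sigma$, it follows from (a), because $(I-\sB/w)\psi$ is holomorphic. The rows of $\nu^\circ$ are independent, so $\pi^0_k\nu^\circ$ is invertible by the second part of Lemma~\ref{Lem:inj}. Therefore the principal parts of $\nu^\circ\cL^{-1}$ at $\sigma$ form a basis, on which $w$ acts as $\sB$. This gives the null pair, with
\begin{equation}\label{Eq:Kint}
\sK=\oint_\sigma\nu^\circ\cL^{-1}\frac{dw}{2\pi i\,w}.
\end{equation}

The last column of \eqref{Eq:Kint} is \eqref{Eq:Ka}. To prove \eqref{Eq:Kb}, suppose first that $\sigma$ and $\sigma'$ are simple and disjoint modulo $q^{\mathbb Z}$. Comparing multipliers and principal parts gives
\[
\gamma e_j=\hat c\,\mathcal E(\sB'/w)\,\sK'e_j,\qquad
\mathcal E(y)=\frac{(q)_\infty^2\,\vartheta(y\uo_k/\uo_j)}{\vartheta(y)\,\vartheta(\uo_k/\uo_j)}.
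\]
Let $\Pi_w$ and $\Pi'_v$ be the spectral projections of $\sB$ and $\sB'$. Since $e_kc=\sB\iota-\iota\sB'$, we have $\Pi_we_kc\,\Pi_v'=(w-v)\Pi_w\iota\Pi'_v$. So \eqref{Eq:GX} and \eqref{Eq:Kint} give
\[
\sK e_j=\sum_{w\in\sigma,\ v\in\sigma'}\frac{D^-(v)}{D^-(w)}\,\frac{w-v}{v}\,\mathcal E(v/w)\,\Pi_w\iota\Pi'_v\sK'e_j .
\]
Moreover
\[
\frac{w-v}{v}\,\mathcal E(v/w)=\frac{(q)_\infty^2\,\vartheta\bigl(\uo_jw/(\uo_kv)\bigr)}{\vartheta(\uo_j/\uo_k)\,(qv/w)_\infty(qw/v)_\infty}.
\]
Hence the sum is the sum of the residues in \eqref{Eq:Kb}.

Such matrices $\sB$ are dense among those with the prescribed leading principal minors. The right side of \eqref{Eq:Kb} is continuous in $\sB$ as long as $\sB$ and $\sB'$ are nonresonant. The same is true of \eqref{Eq:Kint}. Indeed, $\cL$ depends continuously on $\sB$ by \eqref{Eq:bc} and induction on $k$. On a small disc around each point of $\sigma$, one of the representatives $g$ and $(\phi/\phi(e))\,e$ is valid for all nearby $\sB$ and depends continuously on it. So \eqref{Eq:Kb} holds in general.
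\end{proof}

\section{Proofs of the Main Results}\label{Sect:proofs}

We prove Theorem~\ref{Thm:A} in Section~\ref{Sect:proofA} and Theorem~\ref{Thm:B} in Section~\ref{Sect:proofB}. Section~\ref{Sect:compl} contains some complements.

\subsection{Shrinking Solutions}\label{Sect:proofA}

\begin{proof}[Proof of Theorem~\ref{Thm:A}]
Assume (S1) and (S2). Then all $\kappa_k$ vanish, and we can scale the columns of $\cL$ so that $\Delta_k=\vartheta_{\sigma_k}$ for all $k$. Apply Propositions~\ref{Pro:bij} and~\ref{Pro:model} for $k=1,\dots,n$. We obtain a matrix $\sB$ and null pairs $(\sB_k,\sK_k)$ of the $\cL^{[k]}$.

The null pair of the solution is $(\sW^{-1}\sB\sW,\sW^{-1}\sK_n)$ for a unique $\sW$. Since $\sigma_k$ lies in $|q|r_k<|w|<r_k$, the pair $(\sB,\sW)$ is a leading term. Let $(B_k,W_k)$ be the solution of rank $k$ attached to $(\cL^{[k]},\sB_k,\sK_k)$, and let $\cM_k$ be its operator from Section~\ref{Sect:couple}. Then $(B,W)=(B_n,W_n\sW)$. Put $\Theta_k=W_k\sB_k^{a_k}$.

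\smallskip
\emph{Step 1: uniform estimates.} We prove the following by induction on $k$, enlarging $m_*$ when necessary. For $m_1,\dots,m_{k-1}\ge m_*$, the operator $\cM_k$ is invertible. Moreover, let $\nu$ annihilate \eqref{Eq:match}, with $(\psi_j(\infty))_j=\xi$ and $(\pi^l_k\nu_k)_{l<0}=y$. Then
\begin{equation}\label{Eq:ind}
\pi^l_k\nu_k=\xi\,\Theta_k\theta_l+y\,\mathcal R_l\quad(l\ge0),\qquad\theta_0=I,\qquad\|\theta_l\|+\|\mathcal R_l\|\le C\omega_0^l .
\end{equation}
The linear maps $\theta_l$ and $\mathcal R_l$ may depend on $m_1,\dots,m_{k-1}$, but $C$ does not. For $k=1$ this follows from Lemmas~\ref{Lem:Fred} and~\ref{Lem:inj} and Proposition~\ref{Pro:model}, with $\Theta_1=1$.

Consider the system of rank $k+1$, with data $(\xi,\xi_{k+1})$ at infinity and $(\pi^l_{k+1}\nu_{k+1})_{l<0}=y^+$. Write $t=t_k$, $A=\sB_k^{m_k}$ and $\epsilon=\epsilon_k$. The equations \eqref{Eq:match} with $l<0$ express $y$ in terms of $\nu_{k+1}$, and
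\begin{equation}\label{Eq:y}
\|y\|\le C|t|\,\|A^{-1}\|\,\|\nu_{k+1}\|.
\end{equation}
By induction, $\xi$ and $y$ determine $\nu_1,\dots,\nu_k$. Put $\zeta=\xi\Theta_kA$. The equations \eqref{Eq:match} with $l\ge0$ become
\[
\pi^l_k\nu_{k+1}=\zeta\,t^lA^{-1}\theta_lA+y\,\mathcal R_l\,t^lA .
\]
The first term is $\zeta$ for $l=0$, and its part with $l\ge1$ has norm $O(\epsilon\|\zeta\|)$ in $\ell^2_\omega$. The second term has norm $O(\epsilon\|\nu_{k+1}\|)$, by \eqref{Eq:y}.

So the system reduces to a single equation for $\nu_{k+1}$, with operator $J_{k+1}+O(\epsilon)$. This operator is invertible for large $m_k$, by Lemma~\ref{Lem:inj}. Thus $\cM_{k+1}$ is injective, and hence invertible. By Proposition~\ref{Pro:model},
\begin{equation}\label{Eq:nu}
\nu_{k+1}=(\zeta,\xi_{k+1})\bigl(\nu^\circ+O(\epsilon)\bigr)+y^+O(1).
\end{equation}
All constants here are independent of $m_1,\dots,m_k$. Apply $\pi^0_{k+1}$ with $y^+=0$, and use Proposition~\ref{Pro:M}. We get
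\[
\Theta_{k+1}=\Theta_k\sB_k^{m_k}R_{k+1},\qquad R_{k+1}=I+O(\epsilon_k).
\]
This $R_{k+1}$ is the matrix in \eqref{Eq:shr}. Its inverse is bounded, so applying $\pi^l_{k+1}$ to \eqref{Eq:nu} gives \eqref{Eq:ind} for $k+1$. The induction is complete, and it proves \eqref{Eq:prod}.

\smallskip
\emph{Step 2: the first limit in \eqref{Eq:shr}.} Fix $a_1,\dots,a_k$, let $m_k\to\infty$, and take $y^+=0$. Let $P_k$ be the matrix $P$ for the solution of rank $k$. For the first $k$ basis vectors at infinity, \eqref{Eq:nu} and \eqref{Eq:y} give $y=O(\epsilon)$. For the last one they give $y=O(|t|\,\|A^{-1}\|)$.

The operator $\cM_k$ is now fixed. By \eqref{Eq:growth}, the values of $g^{[k]}$ on $\cC_0\cup\cC_1$ are bounded linear functions of $\nu_1,\dots,\nu_k$. So on these circles $P_{k+1}^{[k]}=P_k+O(\epsilon)$, and the first $k$ entries of the last row of $P_{k+1}$ are $O(|t|\,\|A^{-1}\|)$.

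Since $B_{k+1}=\Theta_{k+1}\sB_{k+1}\Theta_{k+1}^{-1}$, the first $k$ entries of the last column of $B_{k+1}$ are $O(\|A\|)$. Take the upper-left $k\times k$ block of the equation for $P_{k+1}$ in \eqref{Eq:dual}, at a point of $\cC_1$. It gives $B_{k+1}^{[k]}=B_k+O(\epsilon)$.

Thus the solution is shrinking, with leading term $(\sB,\sW)$. Part (3) holds for it by Lemma~\ref{Lem:C} and Proposition~\ref{Pro:model}.

\smallskip
\emph{Step 3: necessity.} Let a shrinking solution with leading term $(\sB,\sW)$ be given. Every $\sB_k$ is nonresonant. So Propositions~\ref{Pro:bij} and~\ref{Pro:model} produce a theta matrix $\cL$ that satisfies (S2) and has $\Delta_k=\vartheta_{\Spec\sB_k}$. By the shrinking condition, $\Spec\sB_k$ lies in an annulus $|q|r_k<|w|<r_k$ for $k<n$. So (S1) holds as well.

By Steps 1 and 2, the data $(\cL,\sW^{-1}\sB\sW,\sW^{-1}\sK_n)$ define a shrinking solution with the same leading term. By the uniqueness quoted after Definition~\ref{Def:shr}, it is the given solution. Its theta matrix is therefore $\cL$, by Proposition~\ref{Pro:iso}. This proves necessity, and it shows that (2) and (3) hold for every leading term.

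Two circles as in (S1) have no zero of $\Delta_k$ between them. So $\sigma_k$ is determined by $\cL$, and the leading term is unique by Proposition~\ref{Pro:bij}. The statement about joint limits is explained in the next remark.
\end{proof}

\begin{rmk}\label{Rmk:dict}
Let $(\Phi_0,W_0)$ be a leading term in the normalization of \cite{LTX}. Let $\Lambda_k$ be the chosen branch of $\log_q(I+(q-1)\Phi_0^{[k]})$, completed by zeros, and let $\Lambda_0=0$. Put $h_k=h_{k-1}\uo_k^{-\Lambda_{k-1}}\uo_k^{\Lambda_k}$, with $h_0=I$. The corresponding leading term in Definition~\ref{Def:shr} is
\[
\sB=h_n\bigl(I+(q-1)\Phi_0\bigr)h_n^{-1},\qquad\sW=h_nW_0 .
\]
The rank $k$ matrices of \cite{LTX}, in our gauge, are $\tilde W_k=W_kh_k$. They satisfy
\[
\tilde W_k=\tilde W_{k-1}\,u_k^{-\Lambda_{k-1}}\tilde R_k\,u_k^{\Lambda_k},
\]
where $\tilde R_k$ is the conjugate of $R_k$ by the constant matrix $(h_{k-1}\uo_k^{-\Lambda_{k-1}})^{-1}$. The logarithm of $B_k$ is $\tilde W_k\Lambda_k\tilde W_k^{-1}$. Hence the expression whose iterated limit is $W_0$ in \cite[Theorem 1.1]{LTX} telescopes to $\tilde R_2\cdots\tilde R_nW_0$. The expression for $\Phi_0$ is the conjugate of $\Phi_0$ by $\tilde R_2\cdots\tilde R_n$. By \eqref{Eq:prod}, both converge as the $m_k$ tend to infinity independently.
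\end{rmk}

\subsection{The Remaining Solutions}\label{Sect:proofB}

\begin{proof}[Proof of Theorem~\ref{Thm:B}]
(1) Choose any nonresonant representatives $\sigma_k$ for $k<n$. In \eqref{Eq:match}, regard $t_k$, $A_k$ and $\tilde A_k=A_k^{-1}$ as independent variables. Then $\cM-J$ is a sum, over $k$ and $l$, of operators of rank at most $k$. Each of them is $t_k^{|l|}$ times a linear function of $A_k$ or $\tilde A_k$, of norm $O((\omega\omega_0)^{|l|})$.

Since $J$ has index zero, it has an invertible finite rank perturbation $J_0$. Put $\tau=\det(\cM J_0^{-1})$. By the standard properties of Fredholm determinants \cite{Si}, $\tau$ is holomorphic for $|t_k|<1/(\omega\omega_0)$ and all $A_k$, $\tilde A_k$. It vanishes exactly where $\cM$ is not invertible. For a vector $v$ and a bounded functional $\ell$,
\begin{equation}\label{Eq:rank1}
\tau\cdot\ell(\cM^{-1}v)=\det\bigl((\cM+v\otimes\ell)J_0^{-1}\bigr)-\tau .
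\end{equation}
By Proposition~\ref{Pro:M}, the regular points are those with $\tau\ne0$, and the entries of $\mathsf N=\tau WM^{a_n}$ have the form \eqref{Eq:rank1}.

Expand these determinants in Taylor series. Consider a monomial of degree $N_k$ in $t_k$ and of degree $d_k$ in the entries of $A_k$ and $\tilde A_k$. By Cauchy's inequalities, its coefficient is $O(C^{\sum N_k})$. An operator of rank at most $k$ contributes at most $k$ factors to a term of the determinant. So the monomial involves at least $d_k/k$ different values of $l$. The sum of $|l|$ over $j$ distinct integers is at least $(j-1)^2/4$, and hence
\[
d_k\le k\bigl(1+2\sqrt{N_k}\bigr).
\]

Now substitute $t_k=q^{m_k}$, $A_k=M_k^{m_k}$ and $\tilde A_k=M_k^{-m_k}$. The entries of $M_k^{\pm m_k}$ are exponential polynomials in $m_k$, with bases in $\sigma_k^{\pm1}$. The resulting series is majorized by
\begin{equation}\label{Eq:major}
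\prod_k\ \sum_{N\ge0}C^{N+1}\,|q|^{Nm_k}\,C^{(1+\sqrt N)m_k},
\end{equation}
which converges when the $m_k$ are large. The bases $\rho_k$ that arise from degree $N$ are finite in number, and they satisfy $|\rho_k|\le|q|^NC^{1+\sqrt N}$. Collecting terms with equal bases gives \eqref{Eq:series}.

(2) Suppose that $\Delta_k\not\equiv0$, and take the given circle as $\cC_0$. By \eqref{Eq:rank1} and \eqref{Eq:major}, $\tau\phi_k$ and $\tau\phi_n$ are $O(e^{Cm})$ on $\cC_0$. By \eqref{Eq:growth}, $\tau X$ is then also $O(e^{Cm})$, with a larger $C$.

Since infinitely many points are regular, the series for $\tau$ is not zero. Let $\rho_0$ be the largest modulus of a base with nonzero coefficient. The terms of this modulus form a nonzero exponential polynomial, whose absolute value is at least $c\rho_0^m$ for infinitely many $m$. By \eqref{Eq:major}, the remaining terms are exponentially smaller than $\rho_0^m$. This gives the upper bound for $\|X\|$.

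Now suppose that $\Delta_k\equiv0$. By Cramer's rule there is a nonzero row $v$ with $v\cL^{[k]}=0$, whose entries are constants or minors of $\cL^{[k]}$. Let $\bb$ be the upper-right $k\times(n-k)$ block of $\cL$. The entries of $v$ and $v\bb$ are sums of products of theta functions, so their $p$-th Laurent coefficients are $O(e^{-cp^2})$.

At a regular point put $j=\lfloor m/2\rfloor$. Since $\cL_\ba=QP$, we have
\[
F:=w^{-j}(v,0)\,Q=w^{m-j}(0,v\bb)\,P^{-1}.
\]
The matrix $Q$ is holomorphic outside the circle, including at $\infty$. For small $r$, the matrix $P^{-1}$ is holomorphic inside it. So the nonnegative powers in $F$ involve only the coefficients of $v$ of index at least $j$. The negative powers involve only the coefficients of $v\bb$ of index less than $j-m$. With a smaller $c$, this gives on the circle
\[
\|F\|_{L^2}\le e^{-cm^2}\bigl(\|Q\|+\|P^{-1}\|\bigr)\quad\text{for large }m.
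\]
We have $\|P^{-1}\|=\|\cL_\ba^{-1}Q\|\le C^m\|Q\|$. Also $\|Q\|\le C\|X\|^{n-1}$, because $\det X$ does not depend on $m$. Finally $(v,0)=w^jFX$. Therefore $1\le C^me^{-cm^2}\|X\|^n$, which is the lower bound.
\end{proof}

\subsection{Complements}\label{Sect:compl}

\begin{rmk}\label{Rmk:ex}
Let $n=3$, and take an initial value $B=B'\oplus q^{\alpha_3}$. The condition on $U^{-1}B$ fixes $\det B'$ and leaves the trace of $B'$ free. So we can choose $B$ nonresonant, with the eigenvalues of $B'$ satisfying $|\mu_1|=|q\mu_2|$. Then $\Delta_2$ is a constant multiple of $\vartheta(\mu_1/w)\vartheta(\mu_2/w)$. Its winding number on every circle without zeros is odd, so (S1) fails.

The two zeros of $\Delta_2$ depend holomorphically on $B$ near this point, and their ratio is not constant. Hence (S1) fails along a real hypersurface of initial values. In particular, the non-shrinking solutions are not contained in any countable union of complex hypersurfaces. The solutions on this hypersurface are covered by Theorem~\ref{Thm:B}(1) with $\cK=\{2,3\}$.
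\end{rmk}

\begin{rmk}
A different ordering of the eigenvalues $z_j$ of $U^{-1}B$ gives different formal exponents, and it permutes the columns of $\cL$. Since $\Delta_n\not\equiv0$, Gaussian elimination with pivoting provides an ordering for which no $\Delta_k$ vanishes identically. So every system \eqref{Eq:sys} that satisfies \eqref{Eq:stand} lies, for a suitable choice of formal exponents, on a solution to which Theorem~\ref{Thm:B}(1) applies with $\cK=\{1,\dots,n\}$.
\end{rmk}

\end{document}
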